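\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\newcommand{\blank}{\mathsf{Blank}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\EE}{\mathbf{E}}

\title{Better Bounds on the Clique Chromatic Number\\ When Maximal Cliques Are Large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\chi_k(G)$ be the least number of colours in a vertex colouring of $G$ with no monochromatic maximal clique on $k$ or more vertices, so that $\chi_2$ is the clique chromatic number.
We prove that $\chi_k(G)=O\left(\frac{\log(k\log\Delta)}{k}\cdot\frac{\Delta}{\log\Delta}\right)$ for graphs of maximum degree $\Delta$, uniformly for $2\le k\le\Delta+1$.
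Once $k$ exceeds a large multiple of $\log\log\Delta$, this improves the bound $(1+o(1))\frac{\Delta}{\log\Delta}$ stated by Joret, Micek, Reed, and Smid.
We also show that the procedure in their proof fails on rook's graphs. For $k=2$ we recover their bound up to a factor $O(\log\log\Delta)$.
\end{abstract}

\section{Overview and History}

For a graph $G$ and an integer $k\ge2$, let $\chi_k(G)$ be the least number of colours with which $V(G)$ can be coloured so that every inclusion-wise maximal clique on at least $k$ vertices sees two colours.
Thus $\chi_2(G)$ is the {\em clique chromatic number} of $G$, and it equals $\chi_k(G)$ if all maximal cliques have at least $k$ vertices.
We prove that graphs of maximum degree $\Delta\ge k-1$ satisfy
\[
\chi_k(G)=O\left(\frac{\log(k\log\Delta)}{k}\cdot\frac{\Delta}{\log\Delta}\right),
\]
and deduce a corresponding bound in terms of the number $n$ of vertices.

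Clique colourings go back to work of Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} on partial orders.
For arbitrary graphs, Bacs\'o, Gravier, Gy\'arf\'as, Preissmann, and Seb\H{o}~\cite{BGGPS} reported Kotlov's bound $\chi_2(G)\le2\sqrt n$ and left open whether $\chi_2(G)=o(\sqrt n)$.

Every proper colouring is a clique colouring, so more is known when cliques are small.
Molloy~\cite{M}, sharpening a theorem of Johansson, showed that triangle-free graphs have chromatic number at most $(1+o(1))\Delta/\log\Delta$.
For $K_r$-free graphs with $r$ fixed, the bounds of Shearer~\cite{S} and Johansson (see~\cite{M}) lose a factor $\log\log\Delta$. This factor was removed in two recent preprints of OpenAI~\cite{O1,O2}; see also~\cite{DDMNS}.

The closest earlier work is that of Joret, Micek, Reed, and Smid~\cite{JMRS}. Their main theorem states that $\chi_2(G)\le(1+o(1))\Delta/\log\Delta$ for all graphs, which would give the same bound on every $\chi_k(G)$.
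No bound of smaller order holds while $k$ is fixed. Indeed, Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV} constructed $K_{k+1}$-free graphs in which all $K_k$-free vertex sets, and hence all neighbourhoods, have size $O_k(\sqrt{n\log n})$. These graphs have $\chi_k(G)=\Omega_k(\Delta/\log\Delta)$.
For growing $k$, the only other general bound we know of is $\chi_k(G)\le\lfloor\Delta/(k-1)\rfloor+1$, which comes from a decomposition theorem of Lov\'asz~\cite{L}.

Our theorem shows that the savings $\log\Delta$ and $k$ can be made at the same time, up to a factor $\log(k\log\Delta)$.
The resulting bound has smaller order than both earlier ones whenever $k/\log\log\Delta\to\infty$ and $k=\Delta^{o(1)}$.
For instance, when $k=\lceil\log\Delta\rceil$ both earlier bounds are about $\Delta/\log\Delta$, while ours is $O(\Delta\log\log\Delta/\log^2\Delta)$.

For $k=2$ our bound is weaker than the one stated in~\cite{JMRS}, by a factor of order $\log\log\Delta$.
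However, the proof in~\cite{JMRS} contains an error, as we show in Section~\ref{sec:error}, and we do not use that theorem.
To our knowledge, the present paper gives the first complete proof that $\chi_2(G)=o(\Delta)$ and $\chi_2(G)=o(\sqrt n)$.

\section{Our Results}

Graphs are finite and simple, and logarithms are natural.
We write $N(v)$ for the neighbourhood of $v$ and $N[v]$ for $N(v)\cup\{v\}$. For a vertex set $S$, we let $e(S)$ be the number of edges inside $S$ and put $d_S(v)=|N(v)\cap S|$.
For a function $f$ on the vertices, $f(S)=\sum_{x\in S}f(x)$.

\begin{theorem}
\label{main}
There is an absolute constant $C$ such that, for all integers $\Delta\ge3$ and $2\le k\le\Delta+1$, every graph $G$ of maximum degree at most $\Delta$ satisfies
\[
\chi_k(G)\le C\,\frac{\log(k\log\Delta)}{k}\cdot\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

In terms of the number of vertices, this gives:

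\begin{corollary}
\label{cor}
Uniformly for $2\le k\le n$, every $n$-vertex graph $G$ satisfies
\[
\chi_k(G)=O\left(\sqrt{\frac{n\log(k\log n)}{k\log n}}\right).
\]
\end{corollary}

In particular, if all maximal cliques have at least $k$ vertices, then the complement of a largest colour class meets them all and has size
$n-\Omega\big(\sqrt{kn\log n/\log(k\log n)}\big)$.
For $k=n^{o(1)}$, this improves on the saving of order $\sqrt{kn}$ obtained by Erd\H{o}s, Gallai, and Tuza~\cite{EGT}.

\begin{proof}[Proof of corollary]
We use the reduction from~\cite{JMRS}. We may assume that $n\ge9$. Let $D=\big\lceil\sqrt{kn\log n/\log(k\log n)}\big\rceil$, so that $\sqrt n\le D=O(n)$.
While the current graph has a vertex $v$ of degree more than $D$, give $v$ colour $0$, give its current neighbours one new colour, and delete all these vertices.
This uses at most $1+n/D$ colours. Colour $0$ is a stable set and each other class lies in a neighbourhood, so none of these classes contains a maximal clique on two or more vertices.

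A maximal clique of $G$ that lies in the remaining graph is also maximal there.
We colour that graph with new colours, using Theorem~\ref{main} if $k\le D+1$ and a single colour otherwise. This takes $O(n/D)$ further colours.
\end{proof}

To prove the theorem, we take a random partial colouring in which monochromatic edges are penalised but not forbidden, and show that few vertices lie in large monochromatic maximal cliques.
Conditioning on everything outside one neighbourhood is the method of Shearer~\cite{S} and Molloy~\cite{M}, and we combine it with the lopsided local lemma as Bernshteyn~\cite{B} does.
Balancing entropy against an edge penalty is also the starting point of~\cite{O1}.

The main new ingredient is the next lemma. It builds on a simple fact:
\begin{equation}
\label{fact}
\text{for any set $Y$, the vertices $x\notin Y$ with $Y\cup\{x\}$ a maximal clique form a stable set.}
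\end{equation}
So if $r$ random vertices form a maximal clique with probability $p^r$, then some stable set has measure at least $p^r$.
If we settle for a nearly stable set, the dependence on $r$ becomes polynomial.

\begin{lemma}
\label{key}
Let $\nu$ be a probability distribution on the vertices of a graph $H$, let $r\ge1$ be an integer, and let $0<p\le1$ and $0<\delta\le\frac1{10}$.
Suppose that, with probability at least $p^r$, $r$ independent samples from $\nu$ are distinct and form a maximal clique of $H$.
Then there is a set $A\subseteq V(H)$ such that
\[
\nu(A)\ge(\delta/r)^{32/p}\qquad\text{and}\qquad \nu(N(x)\cap A)\le4\delta\,\nu(A)\quad\text{for all }x\in A.
\]
\end{lemma}

\begin{proof}
Set $t=\log(r/\delta)>2$, $L=16t$, and $\nu_0=e^{-2L/p}=(\delta/r)^{32/p}$. For $B\subseteq V(H)$ let
\[
g(B)=\log\left(1+\sqrt{\nu(B)/\nu_0}\right).
\]
A {\em box} consists of a possibly empty clique $K$ and $s=r-|K|\ge0$ sets $B_1,\dots,B_s$ of positive measure, whose vertices are all adjacent to every vertex of $K$.
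Given a box, let $\nu_i$ be $\nu$ conditioned on $B_i$, and let $P=\nu_1\times\dots\times\nu_s$.
A tuple $(x_1,\dots,x_s)$ is {\em good} if its entries are distinct and form a maximal clique together with $K$.
With $\rho=P(\text{good})$, the {\em value} of the box is
\[
\rho\prod_{i=1}^s\frac{g(B_i)}{L}.
\]
Since $g(V(H))>L/p$, the box with $K=\emptyset$ and all $B_i=V(H)$ has value more than $1$. A box with $s=0$ has value at most $1$.
Fix a box of maximum value; it has $s\ge1$ and $\rho>0$.
Order its sets so that $\tau=g(B_1)$ is the least of the $g(B_i)$, and let $\mu$ be $P$ conditioned on the tuple being good.

For $y>0$ and $0<\theta\le1$, the number $\log(1+\theta y)$ is at least $\theta\log(1+y)$ and at least $\log(1+y)+\log\theta$.
Hence, if $B_i'\subseteq B_i$ and $\prod_i\nu_i(B_i')=e^{-X}>0$, then
\begin{equation}
\label{shrink}
\prod_i\frac{g(B_i')}{g(B_i)}\ge\max\left\{e^{-X/2},\,1-\frac{X}{2\tau}\right\}.
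\end{equation}
Passing to the product set $Q=\prod_iB_i'$ multiplies $\rho$ by $\mu(Q)/P(Q)$, and cannot increase the value.
By~\eqref{shrink}, it follows that $\mu(Q)\le P(Q)^{1/2}$, and that $\mu(Q)\le(1+X/\tau)P(Q)$ if $X\le\tau$.
So every product set $Q$ satisfies
\begin{equation}
\label{rect}
\mu(Q)\le P(Q)+\frac{P(Q)}{\tau}\log\frac1{P(Q)}+e^{-\tau/2},
\end{equation}
where $0\log(1/0)=0$.

Let $A$ be the set of $x\in B_1$ with $\mu(x_1=x)\ge\nu_1(x)/2>0$.
Then $\mu(x_1\in A)\ge1/2$, and so $\nu_1(A)\ge1/4$.
Fix $x\in A$ and write
\[
\pi=\prod_{i\ge2}\nu_i(N(x))=e^{-X}.
\]
This is positive because $\mu(x_1=x)>0$.
Consider the box with clique $K\cup\{x\}$ and sets $B_i\cap N(x)$ for $i\ge2$.
In it, a tuple is good with probability $\rho\,\mu(x_1=x)/(\nu_1(x)\pi)\ge\rho/(2\pi)$.
Comparing values and using~\eqref{shrink}, we obtain
\[
\frac{L}{2\pi\tau}\max\left\{e^{-X/2},\,1-\frac{X}{2\tau}\right\}\le1.
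\]
The first term of the maximum gives $e^{X/2}\le\tau$, so $X\le2\log\tau\le\tau$. The second term then gives
\begin{equation}
\label{pin}
\tau\ge\pi\tau\ge L/4=4t.
\end{equation}

Let $d=\nu_1(N(x))$, and suppose that $d\ge\delta$.
Let $Q_i$ be the product set of tuples for which $i$ is the first index with $x_i\notin N(x)$.
Since $x$ is adjacent to all of $K$ and cannot extend a maximal clique, every good tuple lies in some $Q_i$. Thus
\[
\sum_i\mu(Q_i)=1,\qquad\text{whereas}\qquad\sum_iP(Q_i)=1-d\pi.
\]
We have $P(Q_1)=1-d$ and $\sum_{i\ge2}P(Q_i)\le d$.
Applying $y\log(c/y)\le c-y$, with $c=1$ for $Q_1$ and with $c=d/r$ for the other sets, we find
\[
\sum_iP(Q_i)\log\frac1{P(Q_i)}\le2d+d\log(r/d)\le d(t+2).
\]
Summing~\eqref{rect} over the $Q_i$ therefore yields $d\pi\le d(t+2)/\tau+re^{-\tau/2}$.
As $\tau e^{-\tau/2}$ is decreasing for $\tau\ge2$, we conclude from~\eqref{pin} that
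\[
4t\le\pi\tau\le t+2+e^t\cdot4te^{-2t}\le t+4,
\]
contrary to $t>2$.
So $d<\delta$, and $\nu(N(x)\cap A)\le\delta\nu(B_1)\le4\delta\nu(A)$.
Finally, $\nu(A)\ge\nu(B_1)/4=\nu_0(e^\tau-1)^2/4\ge\nu_0$.
\end{proof}

\begin{proof}[Proof of main theorem]
By adjusting $C$, we may assume that $\Delta$ exceeds any given absolute constant.

We first recall Lov\'asz's argument. In a colouring with $\lfloor\Delta/(k-1)\rfloor+1\le4\Delta/k$ colours and as few monochromatic edges as possible, each vertex has at most $k-2$ neighbours of its own colour.
This proves the theorem when $k>\Delta^{1/10}$. So assume that $k\le\Delta^{1/10}$, and set
\[
m=k\log\Delta,\qquad\beta=\frac{10^7\log m}{k},\qquad q=\left\lceil\frac{10\beta\Delta}{\log\Delta}\right\rceil,\qquad\lambda=\Delta^{-1/2}.
\]
Then $m$ is large, $\beta\le m\le\Delta^{1/5}$, and $100\Delta/m\le q\le\Delta$. We will show that $\chi_k(G)\le2q$.

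Choose a map $\sigma:V(G)\to\{1,\dots,q\}\cup\{\blank\}$ at random, with probability proportional to
\[
\prod_{c=1}^q\lambda^{|I_c|}e^{-\beta e(I_c)},\qquad\text{where }I_c=\sigma^{-1}(c).
\]
A vertex is {\em $c$-spoiled} if it lies in a maximal clique of $G$ that has at least $k$ vertices and is contained in $I_c$. It is {\em spoiled} if it is $c$-spoiled for some $c\in\{1,\dots,q\}$.

\begin{lemma}
\label{spoil}
Fix a vertex $u$ and a colour $c$. Conditional on $I_c-N[u]$ and on all the classes $I_{c'}$ with $c'\ne c$,
\[
\PP(u\text{ is $c$-spoiled})\le m^{-1}\,\PP(u\in I_c)+\Delta^{-3}.
\]
\end{lemma}

\begin{proof}
We may assume that $u$ lies in no other class. Let $H=G[N(u)]$.
For $x\in V(H)$, put $a(x)=0$ if $x$ lies in another class, and $a(x)=\lambda\exp(-\beta\,d_{I_c-N[u]}(x))\le1$ otherwise.
For $S\subseteq V(H)$, define
\[
W_0(S)=e^{-\beta e(S)}\prod_{x\in S}a(x),\qquad W(S)=e^{-\beta|S|}W_0(S),
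\]
and let $Z_0$ and $Z$ be the sums of $W_0(S)$ and $W(S)$ over all $S$.
The outcomes $I_c\cap N[u]=S$ and $I_c\cap N[u]=S\cup\{u\}$ have probabilities proportional to $W_0(S)$ and $\lambda W(S)$.
Call $S$ {\em bad} if it contains a maximal clique of $H$ with at least $k-1$ vertices. It suffices to show that
\begin{equation}
\label{goal}
\sum_{S\text{ bad}}W(S)\le m^{-1}Z+\Delta^{-3}Z_0.
\end{equation}

The sets with $|S|>m$ contribute at most $e^{-\beta m}Z_0\le\Delta^{-4}Z_0$.
The others contribute at most $(\Delta+1)^m\le e^{m^2}$, which is at most $\Delta^{-4}Z_0$ if $Z_0\ge e^{m^3}$.
So we may assume that $Z_0<e^{m^3}$, and it remains to show that the bad sets with $|S|\le m$ contribute at most $Z/m$.

Call a function $f\ge0$ on $V(H)$ {\em sparse} if $\sum_{xy\in E(H)}f(x)f(y)\le m^{-6}f(V(H))^2$. We claim that
\begin{equation}
\label{sparse}
f(V(H))<m^4\quad\text{for every sparse }f\le a.
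\end{equation}
Otherwise, scale $f$ down so that $f(V(H))=m^4$, and form a random set $R$ by including each $x$ independently with probability $f(x)/(1+f(x))$.
Then $\EE\,e(R)\le m^2$, and Jensen's inequality gives the contradiction
\[
Z_0\ge\prod_x(1+f(x))\cdot\EE\,e^{-\beta e(R)}\ge\exp(m^4/2-\beta m^2)>e^{m^3}.
\]

If $k=2$, a set may be bad because it contains an isolated vertex $x$ of $H$, in which case $W(S)=e^{-\beta}a(x)W(S-x)$.
The isolated vertices form a stable set, so by~\eqref{sparse} such sets contribute at most $e^{-\beta}m^4Z\le m^{-2}Z$.

Any other bad set $S$ contains a maximal clique $K$ of $H$ with $r+1$ vertices, where $r\ge\max\{1,k-2\}\ge k/3$.
Choose $z\in K$ with $d_S(z)$ least, and put $X=K-z$ and $T=S-X$.
For $x\in X$ we have $d_T(x)+r-1=d_S(x)\ge d_S(z)=d_T(z)+r$. Hence $X$ is a maximal clique of $H[U]$, where
\[
U=\{x\in N_H(z)-T:\ d_T(x)>d_T(z)\}.
\]

Now fix any triple $(T,z,r)$ with $z\in T\subseteq V(H)$, $r\ge k/3$, and $|T|+r\le m$. Define $U$ as above, and let $D=d_T(z)+r$. For $x\in U$, set
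\[
w(x)=a(x)\exp\left(-\beta\left(1+d_T(x)+\frac{r-1}2\right)\right)\le e^{-\beta D/2}a(x).
\]
An $r$-subset $X$ of $U$ spans at most $\binom r2$ edges, so
\begin{equation}
\label{swap}
W(T\cup X)\ge W(T)\prod_{x\in X}w(x),\quad\text{with equality if $X$ is a clique.}
\end{equation}
If the restriction of $w$ to a set $A\subseteq U$ is sparse, and in particular if $A$ is stable, then~\eqref{sparse} gives $w(A)<m^4e^{-\beta D/2}$. Since $D\ge r\ge k/3$, this implies
\begin{equation}
\label{gamma}
w(A)<\gamma,\qquad\text{where}\quad\gamma=e^{-\beta D/4}\le m^{-10^7D/(12r)}\le m^{-10}.
\end{equation}

Let $M'$ be the sum of $\prod_{x\in X}w(x)$ over all $r$-subsets $X$ of $U$, and let $M$ be the same sum over those that are maximal cliques of $H[U]$. We claim that
\begin{equation}
\label{count}
M\le m^{-4}\left(1+M'\binom Dr^{-1}\right).
\end{equation}
If $w(U)\le1$, then $M\le\gamma$ by~\eqref{fact} and~\eqref{gamma}.
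So suppose that $w(U)>1$. Let $\nu=w/w(U)\le w$, and let $\rho$ be the probability that $r$ independent samples from $\nu$ are distinct and form a maximal clique of $H[U]$.
Single vertices are stable sets, so the samples are distinct with probability at least $1-r^2\gamma\ge1/2$.
Thus $M\le2\rho M'$, and it is enough to show that $\rho\binom Dr\le m^{-5}$. There are two cases.
\begin{itemize}
\item Suppose that $r\le\log m$. Then $k\le3\log m$, so $\beta\ge8$ and $\binom Dr\le2^D\le\gamma^{-1/2}$.
By~\eqref{fact} and~\eqref{gamma} we have $\rho\le\gamma$, and so $\rho\binom Dr\le\gamma^{1/2}\le m^{-5}$.
\item Suppose that $r>\log m$, and let $p=r/(e^6D)$. Then $p^r\binom Dr\le e^{-5r}\le m^{-5}$, so we may assume that $\rho\ge p^r$.
Apply Lemma~\ref{key} to $H[U]$ with $\delta=m^{-6}/2$, and note that $\delta/r\ge m^{-8}$.
We obtain a set $A$ on which $w$ is sparse and for which
\[
w(A)\ge\nu(A)\ge m^{-256e^6D/r}.
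\]
As $256e^6<10^7/12$, this contradicts~\eqref{gamma}.
\end{itemize}
This proves~\eqref{count}.

By~\eqref{swap} and~\eqref{count}, the remaining bad sets contribute at most
\[
\sum_{(T,z,r)}W(T)M\le m^{-4}\sum_{(T,z,r)}\left(W(T)+\binom Dr^{-1}\sum_{X\subseteq U,\ |X|=r}W(T\cup X)\right)\le2m^{-2}Z.
\]
For the last inequality, note that each $T$ occurs in at most $m^2$ triples.
Similarly, given $S'=T\cup X$, there are at most $m^2$ choices for $z$ and $r$, after which $X$ is an $r$-subset of the $D=d_{S'}(z)$ neighbours of $z$ in $S'$.
Since $3m^{-2}\le m^{-1}$, we have proved~\eqref{goal}.
\end{proof}

For each vertex $v$, let $F_v$ be the event that at least $q$ neighbours of $v$ are blank or spoiled.

\begin{lemma}
\label{flaw}
Conditional on the values of $\sigma$ at all vertices at distance more than two from $v$, we have $\PP(F_v)\le\Delta^{-9}$.
\end{lemma}

\begin{proof}
Given the values of $\sigma$ at all other vertices, a vertex $u$ receives any particular colour with probability at most $\lambda$. By convexity, it is blank with probability
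\[
\Big(1+\lambda\sum_{c=1}^qe^{-\beta d_{I_c}(u)}\Big)^{-1}\le\frac{e^{\beta\Delta/q}}{\lambda q}\le m\Delta^{-2/5}\le\frac1m.
\]
We take union bounds over subsets of $N(v)$, using $\binom\Delta h\le(e\Delta/h)^h$.
The probability that at least $q/2$ neighbours of $v$ are blank is at most $2^{-q/2}$.
The probability that some colour appears more than $6\sqrt\Delta$ times on $N(v)$ is at most $q\,2^{-6\sqrt\Delta}$.

Let $h=\lceil10\log\Delta\rceil$, and let $Y$ count the ordered $h$-tuples of spoiled neighbours of $v$ with distinct colours.
Fix $u_1,\dots,u_h\in N(v)$ and distinct colours $c_1,\dots,c_h$.
Whether $u_i$ is $c_i$-spoiled depends only on $I_{c_i}$, and all of $N[u_i]$ is within distance two of $v$.
So we can apply Lemma~\ref{spoil} to one factor at a time, and obtain
\[
\EE\prod_{i=1}^h\mathbf 1[u_i\text{ is $c_i$-spoiled}]\le\EE\prod_{i=1}^h\left(m^{-1}\mathbf 1[u_i\in I_{c_i}]+\Delta^{-3}\right).
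\]
Each vertex has at most one colour. Summing over the colours and then over the vertices therefore gives
\[
\EE\,Y\le\Delta^h\left(m^{-1}+q\Delta^{-3}\right)^h\le(2\Delta/m)^h\le(q/50)^h.
\]
If $F_v$ holds and neither event of the first paragraph does, then $Y\ge(q/2-6h\sqrt\Delta)^h\ge(q/4)^h$.
By Markov's inequality, this has probability at most $e^{-h}\le\Delta^{-10}$. Adding the three probabilities proves the lemma.
\end{proof}

We now use the lopsided local lemma~\cite{ES} in the following form (see~\cite{B}).
Suppose that for each event $F$ in a finite family there is a set of at most $d$ events of the family such that $F$ has probability at most $p$ conditional on the non-occurrence of any collection of events outside that set. If $4pd\le1$, then with positive probability none of the events occurs.

The event $F_w$ is determined by the values of $\sigma$ within distance two of $w$.
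By Lemma~\ref{flaw}, we may thus take $p=\Delta^{-9}$ and associate with $F_v$ the at most $2\Delta^4$ events $F_w$ with $w$ within distance four of $v$.
So there is a map $\sigma$ for which no $F_v$ holds.

The blank and spoiled vertices of this map induce a graph of maximum degree less than $q$, which we colour properly with $q$ new colours.
All other vertices keep their colours.
Since none of them is spoiled, no maximal clique on at least $k$ vertices is monochromatic. Hence $\chi_k(G)\le2q$.
\end{proof}

\section{An Error in an Earlier Proof and A Conjecture}
\label{sec:error}

The procedure of~\cite{JMRS} starts with all vertices blank.
Each step picks a vertex $v$ and gives every $u\in N(v)$ a value from a list $L_u^v$, which consists of $\blank$ and the colours that do not appear on $N(u)-N(v)$.
At the end, the blank vertices are coloured without creating new monochromatic edges.
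Whatever choices are made, this can require linearly many colours.

\begin{observation}
Let $G$ be the $t\times t$ rook's graph, in which two cells are adjacent if they share a row or a column, so that $\Delta=2t-2$.
Every colouring of $G$ produced by this procedure uses more than $\Delta/4$ colours.
\end{observation}

\begin{proof}
After a step at $v$, no edge between $N(v)$ and its complement has the same non-blank colour at both ends.
By induction, every component of every colour class is a single vertex or lies in a neighbourhood, and the final stage preserves this.
Each neighbourhood in $G$ consists of part of a row and part of a column, with no edges between them.
So each monochromatic component lies in one row or one column.
It follows that every vertex is the only one of its colour in its row, or the only one in its column.
Thus each colour is used at most $2t$ times, and at least $t/2$ colours are needed.
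\end{proof}

The faulty step in~\cite{JMRS} is the adaptation of Lemma~8 of~\cite{M}.
To undo a recolouring, that argument needs the previous colour of each $u\in N(v)$ to belong to $L_u^v$.
This holds for partial proper colourings, but in a partial clique colouring $u$ may share its colour with a neighbour outside $N(v)$.
The observation refutes only the proof, and not the statement, since rook's graphs have clique chromatic number two.

We believe that the order of magnitude stated in~\cite{JMRS} is correct, and more generally that the factor $\log(k\log\Delta)$ in Theorem~\ref{main} can be removed.

\begin{conjecture}
Uniformly for $2\le k\le\sqrt\Delta$, every graph $G$ of maximum degree $\Delta$ satisfies $\chi_k(G)=O\left(\frac{\Delta}{k\log\Delta}\right)$.
\end{conjecture}

We have not been able to prove this, even for $k=2$.
Our argument loses $\log\log\Delta$ because, like Shearer's, it treats a whole neighbourhood at once, so that~\eqref{sparse} only bounds the weight of a sparse set by a power of $k\log\Delta$.
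The loss of $\log k$ cannot be avoided by sharpening Lemma~\ref{key}: in a balanced complete $r$-partite graph with the uniform distribution one can take $p=1/e$, yet every nearly stable set has measure $O(1/r)$.

\end{document}
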